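\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Hc}{\widehat{\mathcal{H}}_c}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\newtheorem{mtheorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Limit cycles of piecewise Hamiltonian systems]
{Crossing Limit Cycles of Piecewise Polynomial Hamiltonian Systems: Finiteness and an Almost Cubic Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar polynomial Hamiltonian vector field has no limit cycles, but two such fields joined along a straight line may have many. Hilbert's sixteenth problem for this class asks for the maximum number $\Hc(n)$ of crossing limit cycles in degree $n$. The best lower bound available is of order $n\log n$, and the known upper bound, $n^2/2$, covers only the cycles that cross the line twice. We prove that $c\,n^3/(\log n)^2\leq\Hc(n)\leq n^{n+1}$ for a constant $c>0$ and all large $n$. Thus $\Hc(n)$ is finite, and no quadratic bound holds once all crossing limit cycles are counted. The lower bound comes from unfolding degenerate tangencies by interpolation and connecting the resulting crossing segments along one closed curve.
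\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's sixteenth problem asks how many limit cycles a planar polynomial vector field of degree $n$ can have. For thirty years, the best known order of growth was the $n^2\log n$ of Christopher and Lloyd \cite{CL}. Recent preprints raise it to $n^2(\log n)^2$ \cite{QS}, to $n^{2.22}$ \cite{LQS}, and to $n^4$ \cite{Lun}. A proof that the maximum is finite has been announced in \cite{OAI}.

The same question can be asked for the discontinuous systems of Filippov \cite{Fil}. A basic class consists of two polynomial Hamiltonian vector fields of degree at most $n$ separated by a straight line. Neither field has a limit cycle of its own, so every limit cycle is due to the switching. Following Ascoli and Novaes \cite{AN}, we denote by $\Hc(n)$ the supremum of the number of crossing limit cycles in this class.

Li and Llibre, in \cite{LL}, showed that at most $n^2/2$ of these limit cycles cross the line exactly twice. Ascoli and Novaes, in \cite{AN}, improved the general lower bound from $n-1$ to order $n\log n$ by adapting the recursion of Christopher and Lloyd. They also pointed out that no uniform upper bound had been established for cycles with an arbitrary number of crossings. The smooth constructions above do not apply to this class. For instance, Lundberg \cite{Lun} uses a nonconstant speed factor, and Liu, Qin, and Sun \cite{LQS} use saddles with prescribed hyperbolicity ratios. A Hamiltonian system has neither freedom.

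In this paper, we prove that $\Hc(n)$ is finite and that it grows at least like $n^3/(\log n)^2$. Finiteness is a short consequence of B\'ezout's theorem, and almost all of the work goes into the lower bound. Its starting point is an idea of Novaes and Silva \cite{NS}. They used polynomial interpolation at nodes of size $\e$ to split a $(2k,2k)$-monodromic tangential singularity into two-folds at prescribed positions, and obtained $k$ small limit cycles by pseudo-Hopf bifurcations. We split many tangencies in this way at once, and then make one family of orbits run through the crossing segments that lie between the folds. The systems are defined in Section \ref{sec:def}, and the data that we prescribe are described in Section \ref{sec:schemes}. The unfolding statement is in Section \ref{sec:unfold}, and the main result is in Section \ref{sec:main}.

Several other ingredients have precedents. Realizing a long composition of interval maps as a return map, and studying its first variation, is the approach of \cite{LQS}. Traversing one oscillatory pattern many times is central to \cite{Lun}. Sums over the roots of a polynomial are the zero-dimensional Abelian integrals of Gavrilov and Movasati \cite{GM}. Averaging a high power over roots of unity is familiar from Waring's problem for polynomials \cite{NSl}. Finally, we multiply by means of commutators, in the spirit of Ben-Or and Cleve \cite{BC}, and we borrow the tree of subproducts from fast multipoint evaluation \cite{BM}. No result of these papers is needed in the proofs.

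\subsection{Piecewise Hamiltonian systems}\label{sec:def}
Let $\Sigma=\{(x,y)\in\R^2:\,y=0\}$. A {\it piecewise Hamiltonian system of degree at most $n$} is a vector field
\begin{equation}\label{sys}
Z(x,y)=\begin{cases}
\big(-H^+_y(x,y),\,H^+_x(x,y)\big),& y>0,\\
\big(-H^-_y(x,y),\,H^-_x(x,y)\big),& y<0,
\end{cases}
\end{equation}
where $H^{\pm}$ are real polynomials of degree at most $n+1$. Put $p^{\pm}(x)=H^{\pm}(x,0)$. A point $(x,0)$ is a {\it crossing point} if $(p^+)'(x)\,(p^-)'(x)>0$. A {\it crossing limit cycle} is an isolated periodic orbit that meets $\Sigma$, and does so only at crossing points. It is {\it hyperbolic} if the derivative of its first-return map is different from $1$.

Along an orbit, $H^{\pm}$ is constant in the half-plane $\pm y>0$. When the orbit enters that half-plane at a crossing point, the conserved value changes by the increasing local map $p^{\pm}\circ(p^{\mp})^{-1}$. The first-return map is the composition of these maps.

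\subsection{Schemes and their return maps}\label{sec:schemes}
A {\it meander} is a simple closed curve that meets $\Sigma$ in $2\ell$ points, all of them transversal crossings. We number these points $1,\ldots,2\ell$ from left to right. A {\it scheme} consists of a meander together with:

\medskip
\noindent{\bf S1.} a partition of $\{1,\ldots,2\ell\}$ into {\it blocks} of consecutive points;

\smallskip
\noindent{\bf S2.} for each block $B$, two polynomials $p_B^+$ and $p_B^-$ of degree at most $d_B$;

\smallskip
\noindent{\bf S3.} for each block $B$, disjoint nondegenerate compact intervals $J_i$, $i\in B$, ordered like their indices, such that $(-1)^i(p_B^{\pm})'>0$ on $J_i$.
\medskip

\noindent The {\it size} of the scheme is $\sum_B(d_B+1)$.

Choose an arc of the meander and a direction, and go once around the curve. At each point $i\in B$ where the curve enters $\pm y>0$, apply the map $p_B^{\pm}\circ(p_B^{\mp}|_{J_i})^{-1}$. The composition $R$ of these $2\ell$ maps is the {\it return map} of the scheme. Its domain is the open set of initial values for which each map is applied at an interior point of its own domain. A fixed point of $R$ is {\it hyperbolic} if $R'\neq1$ there.

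\subsection{Unfolding tangencies}\label{sec:unfold}
The polynomials attached to different blocks are unrelated. Nevertheless, they can all be realized by one system, each block arising from the unfolding of its own tangency.

\begin{proposition}\label{prop:real}
Assume that the return map of a scheme of size $n$ has $K$ hyperbolic fixed points. Then there exists a system \eqref{sys} of degree at most $n$ with at least $K$ hyperbolic crossing limit cycles.
\end{proposition}

The proof is given in Section \ref{sec:H}.

\subsection{Main Result}\label{sec:main}
Our main result bounds $\Hc(n)$ from both sides.

\begin{mtheorem}\label{thm:main}
There exists $c>0$ such that, for every sufficiently large $n$, some system \eqref{sys} of degree at most $n$ has at least $c\,n^3/(\log n)^2$ hyperbolic crossing limit cycles. In addition, for every $n\geq2$, no such system has more than $n^{n+1}$ crossing limit cycles. In particular, for large $n$,
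\[
c\,\frac{n^3}{(\log n)^2}\leq\Hc(n)\leq n^{n+1}.
\]
\end{mtheorem}

\begin{remark}
By Theorem \ref{thm:main}, the bound $n^2/2$ of \cite{LL} does not extend to cycles with many crossings, and it cannot be replaced by $\CO(n^{a})$ for any $a<3$. We do not determine the exact order of $\Hc(n)$, and we make no claim about small degrees.
\end{remark}

The lower bound is proved in the next section, and the upper bound in Appendix A. The idea is the following. We take a trigonometric polynomial $G$ of degree $kD$ that changes sign about $kD$ times in a very short window. The sum $Q$ of $k$ equally spaced translates of $G$ has at most $D$ Fourier terms. Outside its own window, each translate is essentially a high power, which few crossings can reproduce by repeated squaring. Subtracting these powers from $Q$ uncovers about $k^2D$ sign changes. To produce $Q$ itself, we let one polynomial of degree about $D$ act at many crossing points. All of this fits in degree $\CO(D+k\log D)$.

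\begin{example}
The following small scheme shows one polynomial acting at several crossing points. Take the meander with upper arcs $\{1,2\},\{3,4\}$ and lower arcs $\{2,3\},\{1,4\}$. Take a single block, with $p^+=x^4-2x^2$ and $p^-=p^++\e r$, where $r=x^3-5x/2$. For $-1<h<0$, let $x_1<\cdots<x_4$ be the roots of $p^+=h$. For a suitable direction of travel,
\[
R(h)-h=\e\sum_{i=1}^4(-1)^ir(x_i)+\CO(\e^2)
=\e\,(x_4-x_3)\big(2\sqrt{-h}-1\big)+\CO(\e^2).
\]
For small $\e\neq0$ there is a hyperbolic fixed point near $h=-1/4$. Proposition \ref{prop:real} turns it into a limit cycle with four crossings.
\end{example}

\section{Proof of the main result}

In Subsection \ref{sec:H}, we prove Proposition \ref{prop:real}. In Subsection \ref{sec:words}, we describe the displacements that can be obtained from blocks with one point. In Subsection \ref{sec:share}, we use larger blocks to apply one polynomial at many points (see Proposition \ref{prop:share}). In Subsection \ref{sec:osc}, we construct a function with many sign changes (see Proposition \ref{prop:osc}). These results are combined in Subsection \ref{sec:proof}.

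Throughout, $C$ denotes positive absolute constants that may change from line to line, and $T_N$ is the Chebyshev polynomial, $T_N(\cos\theta)=\cos N\theta$. A function {\it changes sign $K$ times} if it takes values of strictly opposite signs at the endpoints of each of $K$ intervals with disjoint interiors.

\subsection{Construction of $H^+$ and $H^-$}\label{sec:H}
We first show that the arcs of the orbits can be prescribed without changing the restriction of the Hamiltonian to $\Sigma$.

\begin{lemma}\label{lem:arcs}
Let $p$ be a polynomial and let $J_1<\cdots<J_{2\ell}$ be disjoint compact intervals with $(-1)^ip'>0$ on $J_i$. Consider the pairs $\{i,j\}$ joined by the upper arcs of a meander. For each pair, let $K_{ij}$ be a finite subset of the interior of $p(J_i)\cap p(J_j)$. Then there is a polynomial $H$ of degree at most $\max\{\deg p,2\ell+1\}$, with $H(x,0)=p(x)$, that has the following property. For every pair and every $h\in K_{ij}$, the points of $J_i$ and $J_j$ where $p=h$ are joined in $y>0$ by an arc of $\{H=h\}$ free of critical points of $H$.
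\end{lemma}

\begin{proof}
Let $a_i$ be the midpoint of $J_i$, and define
\[
\Gamma(x,y)=\prod_{\{i,j\}}\big((x-a_i)(x-a_j)+y^2\big),\qquad H=p(x)+\Lambda\,y\,\Gamma(x,y),
\]
with $\Lambda>0$. The arcs of a meander do not cross, so $\{\Gamma=0\}$ is a union of disjoint circles, on which $\nabla\Gamma\neq0$. Since $\Gamma(x,0)=\prod_i(x-a_i)$, we have $(-1)^i\Gamma_x(a_i,0)>0$. Moreover, on $J_i$ the function $\Gamma(x,0)$ has the sign of $(-1)^i(x-a_i)$.

Fix a pair $\{i,j\}$ and $h\in K_{ij}$. Let $\gamma$ be the closed upper semicircle with feet $(a_i,0)$ and $(a_j,0)$. Let $\mathcal N$ be the union of the rectangles $J_i\times[0,\delta]$ and $J_j\times[0,\delta]$ with the set of points of $\{y\geq0\}$ at distance at most $\delta$ from $\gamma$. We choose first $\delta$ small and then $\Lambda$ large.

The function $H$ has no critical point in $\mathcal N$. Indeed, in small fixed open discs around the feet, $p'$ and $\Gamma_x$ have the same sign, so $H_x=p'+\Lambda y\Gamma_x\neq0$ there for $y\geq0$. On $J_i\cup\gamma\cup J_j$, the gradient of $y\Gamma$ vanishes only at the feet. For small $\delta$, it is therefore bounded away from zero on the rest of $\mathcal N$, and there $\nabla H\neq0$ for large $\Lambda$.

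Next, $H\neq h$ on the boundary of $\mathcal N$ relative to $\{y\geq0\}$. For small $\delta$, this boundary consists of the four vertical sides of the rectangles and a compact set on which $y\Gamma\neq0$. On each vertical side, $p-h$ and $\Gamma$ are nonzero and have the same sign. On the compact set, $|H|\to\infty$ uniformly as $\Lambda\to\infty$.

Consequently, $\{H=h\}\cap\mathcal N$ is a compact one-dimensional manifold whose boundary is its intersection with $\mathcal N\cap\Sigma=J_i\cup J_j$. This boundary has exactly two points, so they are the ends of one arc. There are finitely many pairs and values $h$, so one $\Lambda$ works for all of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Choose distinct points $b_B\in\R$, ordered like the blocks, and put $\eta_B=\e^{1/d_B}$ for $0<\e<1$. By Hermite interpolation, there are unique polynomials $P^{\pm}_{\e}$ of degree less than $n=\sum_B(d_B+1)$ such that, for every block $B$,
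\[
P^{\pm}_{\e}(x)\equiv\e\,p_B^{\pm}\Big(\frac{x-b_B}{\eta_B}\Big)\pmod{(x-b_B)^{d_B+1}}.
\]
The prescribed Taylor coefficients are bounded as $\e\to0$, because $\e\eta_B^{-j}\leq1$ for $j\leq d_B$. The interpolation nodes are fixed, so the coefficients of $P^{\pm}_{\e}$ are bounded too. Put $p^{\pm}=P^{\pm}_{\e}/\e$. Since $\eta_B^{d_B+1}=\e\eta_B$, we get
\begin{equation}\label{eq:zoom}
p^{\pm}(b_B+\eta_Bt)=p_B^{\pm}(t)+\CO(\eta_B),
\end{equation}
coefficient by coefficient in $t$.

For small $\e$, the intervals $\widetilde J_i=b_B+\eta_BJ_i$ are disjoint and ordered like their indices, and $(-1)^i(p^{\pm})'>0$ on $\widetilde J_i$. By \eqref{eq:zoom}, the composition $\widetilde R$ of the maps $p^{\pm}\circ(p^{\mp}|_{\widetilde J_i})^{-1}$ along the meander converges to $R$ in $C^1$ on compact subsets of the domain of $R$. Fix $\e$ such that $\widetilde R$ has $K$ hyperbolic fixed points.

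Each of these fixed points assigns a value to every arc of the meander. Let $K_{ij}$ be the set of values assigned to the arc $\{i,j\}$. Lemma \ref{lem:arcs} gives $H^+$ and, after the reflection $y\mapsto-y$, also $H^-$. By {\bf S3}, a block $B$ has at most $d_B$ points, so $2\ell+1\leq n$ and $\deg H^{\pm}\leq n$.

For each fixed point, the level arcs form a closed curve that meets $\Sigma$ once in each $\widetilde J_i$ and nowhere else. All these points are crossing points, so the curve is a periodic orbit of \eqref{sys}. Its first-return map is locally conjugate to $\widetilde R$ or to $\widetilde R^{-1}$, so it is hyperbolic. Different fixed points give different orbits.
\end{proof}

\subsection{Words and their first variations}\label{sec:words}
A {\it gate} on a compact interval $I$ is a map $q\circ(p|_J)^{-1}$, where $p$ and $q$ are polynomials, $p'q'\neq0$ on the compact interval $J$, and $I$ lies in the interior of $p(J)$. Its {\it size} is $1+\max\{\deg p,\deg q\}$. A {\it word} $\Phi$ on $I$ is a composition of one or more gates, each of them a gate on the image of $I$ under the preceding ones. Its size $|\Phi|$ is the sum of the sizes of the gates.

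A word is an analytic diffeomorphism near $I$, and its inverse is a word of the same size. If $N=2^j$ with $j\geq1$, then $x^N$ and $x^{1/N}$ are words of size $3j$ on compact intervals in $(0,\infty)$. Likewise, $T_N=T_2\circ\cdots\circ T_2$ is a word of size $3j$ on every compact interval where $T_N'\neq0$.

Let $v$ be analytic near $I$. We write $\cost(v)\leq L$ if there are an integer $r\geq1$ and a map
\begin{equation}\label{eq:family}
W_{\e}(x)=x+\e^rv(x)+\CO(\e^{r+1}),
\end{equation}
analytic in $(\e,x)$ near $\{0\}\times I$, such that for all small $\e>0$ the map $W_{\e}$ is a word of size at most $L$ on a fixed neighborhood of $I$. For a polynomial $v$, the gate $x+\e v(x)$ gives $\cost(v)\leq\deg v+2$. We denote
\[
\Phi^*v=\frac{v\circ\Phi}{\Phi'}\qquad\text{and}\qquad[u,v]=uv'-u'v.
\]
In statements about $\Phi^*v$ or $v\circ\Phi$, the cost of $v$ is taken on $\Phi(I)$.

\begin{lemma}\label{lem:calc}
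For real numbers $a,b$ and a word $\Phi$, the following estimates hold:
\begin{align*}
\cost(au+bv)&\leq\cost(u)+\cost(v), & \cost(\Phi^*v)&\leq\cost(v)+2|\Phi|,\\
\cost([u,v])&\leq2\cost(u)+2\cost(v), & \cost(uv)&\leq C\big(\cost(u)+\cost(v)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $U_{\e}$ and $W_{\e}$ be families as in \eqref{eq:family} for $u$ and $v$. Replacing $\e$ by suitable powers, we may assume that they have the same order $r$. Rescaling $\e$ multiplies the leading term by a positive number, and inverting a family changes its sign. Composing two families adds the leading terms. This gives the first estimate. The second follows from the family $\Phi^{-1}\circ W_{\e}\circ\Phi$. By Taylor's formula,
\[
W_{\e}\circ U_{\e}-U_{\e}\circ W_{\e}=\e^{2r}[u,v]+\CO(\e^{2r+1}),
\]
so the family $(U_{\e}\circ W_{\e})^{-1}\circ W_{\e}\circ U_{\e}$ gives the third. The fourth then follows from the identities
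\[
-4xv=[1,[x^3,v]]-2[x,[x^2,v]]+[x^2,[x,v]]\quad\text{and}\quad 2uv=[u,xv]-[xu,v],
\]
which are checked by expanding the brackets.
\end{proof}

\begin{lemma}\label{lem:comp}
On compact intervals in $(0,\infty)$ we have $\cost(1/x)\leq C$. Moreover,
\[
\cost(v\circ\Phi)\leq C\big(\cost(v)+j\big)
\]
in each of the following cases, where $j\geq1$ and $N=2^j$:
\begin{itemize}
\item $\Phi$ is a polynomial of degree at most $j$ with $\Phi'\neq0$ on $I$;
\item $\Phi=x^N$ or $\Phi=x^{1/N}$, and $I\subset(0,\infty)$;
\item $\Phi=T_N$ and $I\subset(1,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\Phi=x^2$ we have $\Phi^*(2)=1/x$, which gives the first claim. By translation, $1/(x\pm1)$ have bounded cost on compact intervals in $(1,\infty)$.

In all three cases $|\Phi|\leq3j$ and $v\circ\Phi=\Phi'\cdot\Phi^*v$. By Lemma \ref{lem:calc}, it suffices to show that $\cost(\Phi')\leq Cj$. This is clear in the first case. For $\Phi=x^a$ with $a=N^{\pm1}$, and for $\Phi=T_N$, it follows respectively from
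\[
\Phi'=\frac{a^2}{x^2}\,\Phi^*(x^2)\qquad\text{and}\qquad T_N'=\frac{N^2}{x^2-1}\,T_N^*(x^2-1).
\]
The last formula is the classical identity $(x^2-1)(T_N')^2=N^2(T_N^2-1)$.
\end{proof}

Each product or composition multiplies the cost by a constant. Below, these operations are nested only a bounded number of times.

\subsection{One polynomial at many crossing points}\label{sec:share}
Lemma \ref{lem:calc} produces a sum of $b$ terms $\Phi_i^*V$ by using $b$ copies of the polynomial $V$. The next result shows that a scheme needs only one copy, provided that the words $\Phi_i$ have small and separated ranges.

\begin{proposition}\label{prop:share}
Let $b\geq2$ be a power of two and let $c_1<\cdots<c_b$. There exists $\rho>0$ with the following property. Let $\Phi_1,\ldots,\Phi_b$ be words on $I$ such that
\[
|\Phi_i|\leq L,\qquad(-1)^i\Phi_i'>0,\qquad\Phi_i(I)\subset(c_i-\rho,c_i+\rho).
\]
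Let $V$ be a polynomial and let $u$ have finite cost on $I$. If
\begin{equation}\label{eq:v}
v=u+\sum_{i=1}^b(-1)^{i+1}\Phi_i^*V
\end{equation}
changes sign $K$ times on $I$, then some system \eqref{sys} of degree at most
\begin{equation}\label{eq:size}
C\big(bL+b\log b+\deg V+\cost(u)\big)
\end{equation}
has at least $K$ hyperbolic crossing limit cycles.
\end{proposition}

\begin{proof}
Call a set $S\subset\{1,\ldots,b\}$ {\it dyadic} if it has the form $\{a2^j+1,\ldots,(a+1)2^j\}$. For such a set, let
\[
\omega_S(t)=\pm\prod_{i\in S}(t-c_i),
\]
with the sign chosen so that $(-1)^i\omega_S'(c_i)>0$ for all $i\in S$. Write $\omega$ for the polynomial of the whole set $\{1,\ldots,b\}$. Choose $\rho$ so small that the intervals $J_i=[c_i-\rho,c_i+\rho]$ are disjoint and $(-1)^i\omega_S'>0$ on $J_i$ whenever $i\in S$.

By Sard's theorem, after adding a small constant to $u$ we may assume that $v$ has $K$ simple zeros in the interior of $I$. Let $W_{\e}=x+\e^ru+\CO(\e^{r+1})$ be a family of words realizing the cost of $u$.

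\medskip
\noindent{\it The meander.} Divide $sb$ points of $\Sigma$ into $s$ consecutive {\it layers} of $b$ points, where $s$ is determined below. For $1\leq j<s$ and $1\leq a\leq b$, join the points $jb+1-a$ and $jb+a$ by a semicircle. Place it above $\Sigma$ for odd $j$ and below $\Sigma$ for even $j$. This gives $b$ disjoint {\it strands}. Strand $i$ occupies place $i$ in the odd layers and place $b+1-i$ in the even layers.

On the unused side of the last layer, join the strands $\{1,2\},\{3,4\},\ldots,\{b-1,b\}$. Below the first layer, join the strands $\{2,3\},\ldots,\{b-2,b-1\}$ and $\{b,1\}$. The result is a meander. We start on the arc $\{b,1\}$ and enter strand $1$. The odd strands are then traversed forward, from the first layer to the last, and the even strands are traversed backward.

\medskip
\noindent{\it The blocks.} We specify a block by an ordered pair $(p,q)$. The polynomial $p$ is attached to the half-plane that the strands leave in the forward direction, and $q$ to the one that they enter. The forward map is then $q\circ p^{-1}$.

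A block with one point can carry any increasing gate, since the substitution $t\mapsto-t$ adjusts the sign in {\bf S3}. Also, any increasing word can be written with increasing gates of the same sizes, by changing the signs of its intermediate variables. We fill the layers in the following order.
\begin{enumerate}
\item The first layers consist of blocks with one point. Along strand $i$ they carry the gates of the increasing word $\omega_{\{i\}}\circ\Phi_i$. We add identity gates so that all strands use the same number of layers. The total size is at most $CbL$.
\item For each $j=0,\ldots,\log_2b-1$ there is one layer whose blocks are the dyadic sets $S$ of $2^j$ strands. The block $S$ carries the pair $(\omega_S,\omega_{S'})$ and the intervals $J_i$, $i\in S$, where $S'\supset S$ is the dyadic set with $2^{j+1}$ elements. Each such layer has size at most $3b$.
\item The central layer is one block. It carries the pair $(\omega,\omega+\e^rV\omega')$ and the intervals $J_i$.
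\item The remaining layers repeat those of (2) and (1) in reverse order, with the two polynomials of each pair exchanged.
\end{enumerate}
In an odd layer, the position of strand $i$ on $\Sigma$ has the parity of $i$, because $b$ is even. Hence the blocks described in (2) and (3), and their mirror images in (4), satisfy {\bf S3} there for small $\e$. In an even layer, both the order and the parity are reversed, and {\bf S3} holds after the substitution $t\mapsto-t$.

Finally, replace the first crossing of strand $1$ by a zigzag with an odd number of consecutive crossings, each forming a block. This does not change the parity of the other positions. The new blocks carry the gates of $W_{\e}$, one identity gate if needed, and the original gate. The size of the resulting scheme is bounded by \eqref{eq:size}.

\medskip
\noindent{\it The return map.} Along strand $i$, the layers in (1) and (2) compute $\omega\circ\Phi_i$. Therefore, the forward map of the whole strand is
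\[
R_i=(\omega\circ\Phi_i)^{-1}\circ(\omega+\e^rV\omega')\circ\Phi_i
=x+\e^r\,\Phi_i^*V+\CO(\e^{2r}).
\]
For small $\e>0$, the return map is defined on $I$ and equals
\[
R_b^{-1}\circ R_{b-1}\circ\cdots\circ R_2^{-1}\circ R_1\circ W_{\e}=x+\e^rv+\CO(\e^{r+1}).
\]
The expansion holds in $C^1(I)$ by analyticity. Thus each of the $K$ simple zeros of $v$ gives a hyperbolic fixed point for small $\e>0$, and Proposition \ref{prop:real} applies.
\end{proof}

\subsection{A function with many sign changes}\label{sec:osc}
Let $D$ be a sufficiently large power of two, and let $k$ be the largest power of two with $k\log_2D\leq D$. Put $M=kD$ and $m=M-1$, and define
\[
G(\phi)=\cos^M\!\phi\;T_m(M\tan\phi).
\]
This is a homogeneous polynomial of degree $M$ in $\cos\phi$ and $\sin\phi$. It is odd and $\pi$-periodic. Since $|T_m(z)|\leq\max\{1,|2z|^m\}$, we have $|G|\leq(2M)^m$. Now let
\[
\theta_{\nu}=\Big(\nu+\frac12\Big)\frac{\pi}{k}\quad\text{for}\quad-\frac k2\leq\nu<\frac k2,\qquad
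Q(\theta)=\sum_{\nu}G(\theta-\theta_{\nu}).
\]
The trigonometric polynomial $Q$ is odd, has period $\pi/k$, and has degree at most $M$. Hence
\[
Q(\theta)=\sum_{l=1}^{D/2}q_l\sin(2lk\theta).
\]
It follows that there are polynomials $F$ and $V$ with $F(\cos\theta)=\sin\theta\,Q(\theta)$ and $V(\cos k\theta)=k\sin(k\theta)\,Q(\theta)$. They satisfy
\begin{equation}\label{eq:FV}
\deg F\leq M+1,\qquad\deg V\leq D+1,\qquad V\text{ is odd},\qquad F\,T_k'=V\circ T_k.
\end{equation}
From now on, $I=[1/2,\cos(\pi/12)]$.

\begin{proposition}\label{prop:osc}
There exists a function $u_0$, with $\cost(u_0)\leq CD$ on $I$, such that $F-u_0$ changes sign $mk/8$ times on $I$.
\end{proposition}

\begin{proof}
We shall evaluate all functions at the {\it test angles}
\begin{equation}\label{eq:test}
\theta_{\mu,j}=\theta_{\mu}+\arctan\Big(\frac1M\cos\frac{j\pi}{m}\Big),\qquad\frac k8\leq\mu<\frac k4,\quad0\leq j\leq m.
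\end{equation}
They lie in $(\pi/8,\pi/4)$. For fixed $\mu$ they decrease with $j$, and the groups for different $\mu$ lie in disjoint intervals. At these angles,
\begin{equation}\label{eq:signal}
(-1)^jG(\theta_{\mu,j}-\theta_{\mu})\geq(1+M^{-2})^{-M/2}\geq\frac12.
\end{equation}
Our aim is to cancel all the other terms of $Q(\theta_{\mu,j})$.

\medskip
\noindent{\it Cancelling one term.} We work with the variable $t=\tan\theta\in[1/5,2]$. Put $w(\xi)=\xi+\sqrt{\xi^2-1}$ for $\xi\geq1$. For each $\nu$, Lemma \ref{lem:trig} of Appendix B provides a nonconstant affine function $\xi_{\nu}(t)$, with $|\xi_{\nu}|\leq4M$, and two functions
\begin{equation}\label{eq:f}
f_{\nu,\sigma}(w)=\kappa_{\nu}^m\,\frac{(w+\sigma\gamma_{\nu})^{2m}}{w^m},\qquad\sigma=\pm1,\quad0<\kappa_{\nu}\leq M,\quad|\gamma_{\nu}|<1,
\end{equation}
with the following properties at $\theta=\theta_{\mu,j}$. If $\nu=\mu$, then $|\xi_{\nu}|\leq1$. If $\nu\neq\mu$, then $|\xi_{\nu}|\geq4$ and, for $\sigma=\operatorname{sign}\xi_{\nu}$,
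\begin{equation}\label{eq:outside}
\Big|G(\theta-\theta_{\nu})-\frac{\sigma}{2}\cos(\theta-\theta_{\nu})\cos^m\!\theta\;f_{\nu,\sigma}\big(w(|\xi_{\nu}|)\big)\Big|\leq2^{-M}.
\end{equation}

Fix $\nu$ and $\sigma$, and write $\xi=\sigma\xi_{\nu}(t)$ and $f=f_{\nu,\sigma}$. With $N=M^3$, define successively
\begin{gather*}
z=1+\frac{\xi-2}{8M},\qquad
\tilde\xi=2+8M\big((1+z^N)^{1/N}-1\big),\qquad
\tilde w=\big(2T_N(\tilde\xi)\big)^{1/N},\\
E_{\nu,\sigma}(t)=f(\tilde w)\Big(1-\frac1{1+z^N}\Big).
\end{gather*}
On the whole interval $[1/5,2]$ we have $1/3<z<3/2$, $2<\tilde\xi<5M$, and $2<\tilde w<11M$. Thus $t\mapsto\tilde w$ and $t\mapsto1+z^N$ are compositions of a bounded number of the maps in Lemma \ref{lem:comp}. Also, $f$ is a constant multiple of the product of $(w+\sigma\gamma_{\nu})^{2M}$, $(w+\sigma\gamma_{\nu})^{-2}$, $w^{-M}$, and $w$. Since $M$ and $N$ are powers of two, Lemmas \ref{lem:calc} and \ref{lem:comp} give
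\begin{equation}\label{eq:costE}
\cost(E_{\nu,\sigma})\leq C\log M.
\end{equation}

On $[1,11M]$, both $|f|$ and $|f'|$ are at most $e^{CM\log M}$. If $\xi\leq1$, then $z^N\leq e^{-M^2/8}$. If $\xi\geq4$, then $z^{-N}\leq e^{-M^2/8}$, and so $0\leq\tilde\xi-\xi\leq12Me^{-M^2/8}$. In the latter case, the formula
\[
\tilde w=w(\tilde\xi)\big(1+w(\tilde\xi)^{-2N}\big)^{1/N}
\]
and the bound $w'\leq3$ on $[2,\infty)$ give $|\tilde w-w(\xi)|\leq CMe^{-M^2/8}$. Therefore, for large $D$,
\begin{equation}\label{eq:E}
|E_{\nu,\sigma}|\leq2^{-M}\ \text{ if }\ \xi\leq1,\qquad
\big|E_{\nu,\sigma}-f(w(\xi))\big|\leq2^{-M}\ \text{ if }\ \xi\geq4.
\end{equation}

\medskip
\noindent{\it Cancelling all terms.} Define
\[
S(t)=(1+t^2)^{-M/2}\sum_{\nu}\sum_{\sigma=\pm1}\frac{\sigma}{2}\,(\cos\theta_{\nu}+t\sin\theta_{\nu})\,E_{\nu,\sigma}(t).
\]
By \eqref{eq:costE} and Lemmas \ref{lem:calc} and \ref{lem:comp}, $\cost(S)\leq Ck\log M\leq CD$ on $[1/5,2]$. Observe that
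\[
(1+t^2)^{-M/2}(\cos\theta_{\nu}+t\sin\theta_{\nu})=\cos(\theta-\theta_{\nu})\cos^m\!\theta,
\]
which has modulus at most $1$. From \eqref{eq:outside} and \eqref{eq:E}, at $\theta=\theta_{\mu,j}$ we obtain
\begin{equation}\label{eq:QS}
\big|Q(\theta)-S(\tan\theta)-G(\theta-\theta_{\mu})\big|\leq2k\,2^{-M}.
\end{equation}

\medskip
\noindent{\it Passing from $t=\tan\theta$ to $x=\cos\theta$.} We approximate the map $x\mapsto\sqrt{x^{-2}-1}$ by a word. Let $d=3D$, $N_1=2^d$, and
\[
\Pi(s)=\sum_{i=0}^{d-1}(1-s)^i=\frac{1-(1-s)^d}{s},\qquad
\Psi(x)=\sqrt{\Pi\big((x^2)^{1/N_1}\big)^{N_1}-1}.
\]
For $x\in I$ and $s=(x^2)^{1/N_1}$, we have $0<1-s<2^{1-d}$. Hence
\[
\Pi(s)^{N_1}=x^{-2}\big(1-(1-s)^d\big)^{N_1}
\]
differs from $x^{-2}$ by at most $4\cdot2^{2d-d^2}$. Since $x^{-2}-1$ is bounded away from zero on $I$, the map $\Psi$ is well defined, $\Psi(I)\subset[1/5,2]$, and
\begin{equation}\label{eq:Psi}
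|\arctan\Psi(x)-\arccos x|\leq C\,2^{2d-d^2}\quad\text{on }I.
\end{equation}
Moreover, $\Pi'<0$ on $(0,1)$. Thus $\Psi$ is decreasing, and it is a composition of a bounded number of the maps in Lemma \ref{lem:comp}, each with $j\leq d$. Consequently,
\[
u_0(x)=\sqrt{1-x^2}\;S(\Psi(x))
\]
satisfies $\cost(u_0)\leq CD$ on $I$.

By \eqref{eq:Psi}, the points $x_{\mu,j}=\Psi^{-1}(\tan\theta_{\mu,j})$ exist in $I$. Bernstein's inequality gives
\[
|Q'|\leq Mk(2M)^m\leq(2M)^{M+1}\leq2^{4D^2},
\]
where we used $2M\leq D^2$ and $M\log_2D\leq D^2$. Therefore
\[
|Q(\arccos x_{\mu,j})-Q(\theta_{\mu,j})|\leq C\,2^{6D-5D^2}.
\]
Together with \eqref{eq:signal} and \eqref{eq:QS}, this shows that, for large $D$, the function
\[
F(x)-u_0(x)=\sqrt{1-x^2}\,\big(Q(\arccos x)-S(\Psi(x))\big)
\]
has the sign $(-1)^j$ at $x_{\mu,j}$. Each of the $k/8$ values of $\mu$ gives $m$ sign changes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
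The upper bound is Proposition \ref{prop:upper} of Appendix A. For the lower bound, it remains to write $F-u_0$ in the form \eqref{eq:v}. The polynomial $F$ cannot be used as a gate, because its degree may be as large as $kD+1$.

Let $s_0<s_1<\cdots<s_{k-1}$ be the zeros of $T_k$. For small $\eta>0$, put $\chi(x)=T_k(s_0+\eta x)$. For $x\in I$, the equation $\chi(z)=\chi(x)$ has $k$ simple real roots $z_0(x)=x,z_1(x),\ldots,z_{k-1}(x)$, and $\eta z_{\nu}\to s_{\nu}-s_0$ uniformly on $I$ as $\eta\to0$. The map $\chi$ is a word on $I$, and each $z_{\nu}$ is the composition of $\chi$ with a branch of $\chi^{-1}$. These words have size at most $C\log k$. The derivative $z_{\nu}'=\chi'(x)/\chi'(z_{\nu})$ has the sign $(-1)^{\nu}$.

The sum of $F\chi'$ over the complex roots of $\chi(z)=h$ is a symmetric polynomial in these roots, so it is a polynomial $P(h)$. As $h\to\infty$, the roots are $\CO(|h|^{1/k})$. Since $\deg(F\chi')\leq M+k$, we get $\deg P\leq D+1$. Taking $h=\chi(x)$ and dividing by $\chi'(x)$ gives $\sum_{\nu}z_{\nu}^*F=\chi^*P$. For $\nu\geq1$ and small $\eta$, we have $z_{\nu}>1$, where $T_k'>0$. Hence \eqref{eq:FV} yields
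\begin{equation}\label{eq:trace}
F=\chi^*P-\sum_{\nu=1}^{k-1}(T_k\circ z_{\nu})^*V\quad\text{on }I.
\end{equation}

Next we rescale. Let $\lambda=2^{1-k}\eta^k$, and define
\[
\Theta_{\nu}=(-1)^{\nu+1}\lambda\,T_k\circ z_{\nu}\quad(1\leq\nu<k),\qquad\widetilde V(x)=-\lambda V(x/\lambda).
\]
Each $\Theta_{\nu}$ is a decreasing word of size at most $C\log k$. Since $V$ is odd, we have $\Theta_{\nu}^*\widetilde V=-(T_k\circ z_{\nu})^*V$. As $\eta\to0$, the words $\Theta_{\nu}$ converge uniformly on $I$ to the distinct constants
\[
e_{\nu}=(-1)^{\nu+1}(s_{\nu}-s_0)^k.
\]

Let $b=2k$. Choose $c_1<\cdots<c_b$ so that every $e_{\nu}$ equals some $c_i$ with $i$ odd, and let $\rho$ be given by Proposition \ref{prop:share}. This number does not depend on $\eta$, so we can fix $\eta$ such that $\Theta_{\nu}(I)\subset(e_{\nu}-\rho,e_{\nu}+\rho)$ for all $\nu$. Put $\Phi_i=\Theta_{\nu}$ if $c_i=e_{\nu}$. For the remaining indices, put $\Phi_i(x)=c_i+(-1)^i\rho x/2$. These last maps are affine, so the sum of $(-1)^{i+1}\Phi_i^*\widetilde V$ over the remaining indices is a polynomial $P_0$ of degree at most $D+1$. By \eqref{eq:trace},
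\[
F-u_0=u+\sum_{i=1}^b(-1)^{i+1}\Phi_i^*\widetilde V,\qquad\text{where}\quad u=\chi^*P-P_0-u_0.
\]
Lemma \ref{lem:calc} and Proposition \ref{prop:osc} give $\cost(u)\leq CD$.

Propositions \ref{prop:share} and \ref{prop:osc} now provide a system \eqref{sys} of degree at most $C(k\log k+D)\leq C_0D$, with $C_0$ an absolute constant. Since $k>D/(2\log_2D)$, its number of hyperbolic crossing limit cycles is at least
\[
\frac{mk}{8}\geq\frac{k^2D}{16}\geq\frac{D^3}{64(\log_2D)^2}.
\]
Given a large $n$, take $D$ to be the largest power of two with $C_0D\leq n$. Then $D>n/(2C_0)$, and the lower bound follows. \qed

\section*{Appendix A: A uniform upper bound}

We use B\'ezout's inequality in the following form (see \cite[Section 12.3]{Ful}). A system of $r$ polynomial equations of degree at most $n$ in $r$ unknowns has at most $n^r$ isolated solutions in $\mathbb C^r$, even if it also has non-isolated solutions. The case $\ell=1$ of the next result is the bound of Li and Llibre \cite{LL}.

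\begin{proposition}\label{prop:upper}
A system \eqref{sys} of degree at most $n$ has at most $n^{2\ell}/(2\ell)$ crossing limit cycles with $2\ell$ crossings, and it has none if $2\ell>n+1$. In particular, $\Hc(n)\leq n^{n+1}$ for $n\geq2$.
\end{proposition}

\begin{proof}
A crossing limit cycle is a Jordan curve transversal to $\Sigma$. It therefore has an even number $2\ell$ of crossings, and their directions alternate along $\Sigma$. Thus $(p^+)'$ changes sign $2\ell-1$ times, which gives $2\ell-1\leq n$.

Choose one of the crossings as $x_1$. List the crossings $x_1,\ldots,x_{2\ell}$ along the curve, starting with the upper arc at $x_1$, and put $x_{2\ell+1}=x_1$. They solve
\begin{equation}\label{eq:closing}
\frac{p^+(x_{2i-1})-p^+(x_{2i})}{x_{2i-1}-x_{2i}}=0,\qquad
\frac{p^-(x_{2i})-p^-(x_{2i+1})}{x_{2i}-x_{2i+1}}=0,\qquad i=1,\ldots,\ell.
\end{equation}
These are $2\ell$ polynomial equations of degree at most $n$. Since $(p^{\pm})'(x_i)\neq0$, near this solution each equation determines one unknown as a holomorphic function of the preceding one. The nearby complex solutions thus correspond to the fixed points of the holomorphic extension of the first-return map, or of its inverse. This map is not the identity, because the cycle is isolated. Hence the solution is isolated in $\mathbb C^{2\ell}$.

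Each cycle gives $2\ell$ such solutions of \eqref{eq:closing}, one for each choice of $x_1$, and different cycles give different solutions. B\'ezout's inequality proves the first claim. For $n\geq2$, the sum of $n^{2\ell}/(2\ell)$ over $2\leq2\ell\leq n+1$ is at most $\frac12n^{n+1}\sum_{j\geq0}n^{-2j}\leq n^{n+1}$.
\end{proof}

\section*{Appendix B: Trigonometric identities}

Here we justify the description of $G$ outside its window that was used in the proof of Proposition \ref{prop:osc}. We keep the notation of Subsection \ref{sec:osc}.

\begin{lemma}\label{lem:trig}
Let $D$ be large, and let $t=\tan\theta\in[1/5,2]$ with $0<\theta<\pi/2$. For each $\nu$, there exist a nonconstant affine function $\xi_{\nu}(t)$, with $|\xi_{\nu}|\leq4M$, and constants $\kappa_{\nu},\gamma_{\nu}$ as in \eqref{eq:f}, such that the following statements hold at every test angle $\theta=\theta_{\mu,j}$:
\begin{itemize}
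\item If $\nu=\mu$, then $|\xi_{\nu}|\leq1$.
\item If $\nu\neq\mu$, then $|\xi_{\nu}|\geq4$ and \eqref{eq:outside} holds with $\sigma=\operatorname{sign}\xi_{\nu}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\phi=\theta-\theta_{\nu}$, and note that $\cos\theta_{\nu}\geq\sin(\pi/2k)\geq1/k$. Define
\[
\xi_{\nu}=\frac{M\cos\theta_{\nu}\sin\phi-M^{-1}\sin\theta_{\nu}\cos\phi}{\cos\theta},\qquad
\alpha_{\pm}=\frac{M}{M\cos\theta_{\nu}\mp\sin\theta_{\nu}}\in(0,M].
\]
The function $\xi_{\nu}$ is affine in $t$, with slope $M\cos^2\theta_{\nu}-M^{-1}\sin^2\theta_{\nu}>0$. It satisfies $|\xi_{\nu}|\leq\sqrt5\,(M+1)\leq4M$. Expanding $\cos\theta=\cos(\phi+\theta_{\nu})$, we find
\begin{equation}\label{eq:factor}
M\sin\phi\pm\cos\phi=\alpha_{\pm}\,(\xi_{\nu}\pm1)\cos\theta.
\end{equation}

If $\nu=\mu$, then $M|\sin\phi|\leq\cos\phi$ by \eqref{eq:test}, and \eqref{eq:factor} gives $|\xi_{\nu}|\leq1$.

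Now let $\nu\neq\mu$. The distance from $\phi$ to $\pi\mathbb Z$ is at least $\pi/k-1/M\geq\pi/2k$, so $|\sin\phi|\geq1/k$. Also, $2/3\leq\cos\theta\leq\cos\theta_{\nu}+|\sin\phi|$. Hence one of the numbers $\cos\theta_{\nu}$ and $|\sin\phi|$ is at least $1/3$, while the other is at least $1/k$. It follows that $|\xi_{\nu}|\geq D/3-1\geq4$.

By \eqref{eq:factor}, both numbers $M\sin\phi\pm\cos\phi$ have the sign $\sigma$ of $\xi_{\nu}$, and so does $\sin\phi$. Since $m$ is odd, the explicit formula for $T_m$ gives
\begin{equation}\label{eq:X}
G(\phi)=\frac{\sigma}{2}\cos\phi\,\big(X_+^m+X_-^m\big),\qquad
X_{\pm}=M|\sin\phi|\pm\sqrt{M^2\sin^2\phi-\cos^2\phi}.
\end{equation}
Here $X_+\geq D$ and $X_+X_-=\cos^2\phi$, so $0\leq X_-\leq1/D$. The term $X_-^m$ therefore contributes at most $2^{-M}$ to $|G(\phi)|$.

For $w=w(|\xi_{\nu}|)$ we have $\sigma(\xi_{\nu}\pm1)=(w\pm\sigma)^2/(2w)$. Using \eqref{eq:factor} once more,
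\[
X_+=\frac12\Big(\sqrt{|M\sin\phi+\cos\phi|}+\sqrt{|M\sin\phi-\cos\phi|}\Big)^2
=\kappa_{\nu}\,\frac{(w+\sigma\gamma_{\nu})^2}{w}\,\cos\theta,
\]
where
\[
\kappa_{\nu}=\frac{(\sqrt{\alpha_+}+\sqrt{\alpha_-})^2}{4}\in(0,M]\qquad\text{and}\qquad
\gamma_{\nu}=\frac{\sqrt{\alpha_+}-\sqrt{\alpha_-}}{\sqrt{\alpha_+}+\sqrt{\alpha_-}}\in(-1,1).
\]
Substituting this expression into \eqref{eq:X} proves \eqref{eq:outside}.
\end{proof}

\end{document}
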